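\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{deff}{Definition}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{thm}[deff]{Theorem}
\newtheorem{cor}[deff]{Corollary}
\newtheorem{conj}[deff]{Conjecture}
\newtheorem{prob}[deff]{Problem}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\title{Lov\'asz' Degree Conjecture for Degenerate Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lov\'asz conjectured that $\chi(H)\geq d+k+2$ if $\Hom(T,H)$ is $k$-connected or empty for all graphs $T$ of maximum degree at most $d$. We prove this bound, which is sharp, for all $d$ and $k$ with degeneracy in place of maximum degree. It suffices to test bipartite graphs with degrees at most $d$ on one side and at most $d!$ on the other. For $k=0$, the number $d!$ can be lowered to $d(d-1)$. We also show that the inequality between mobility and warmth behind the bound $d/2+2$ of Brightwell and Winkler is optimal up to an additive constant.
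\end{abstract}

\maketitle

\section{Introduction}

The Hom complexes $\Hom(T,H)$ were introduced by Lov\'asz in order to derive lower bounds on the chromatic number $\chi(H)$ from the topology of spaces of graph homomorphisms; see \cite{BK06}, \cite{Kozlov}. The model for all such bounds concerns the neighborhood complex $\N(H)$, which is homotopy equivalent to $\Hom(K_2,H)$.

\begin{thm}[Lov\'asz \cite{Lovasz}]\label{thm:lovasz}
A graph $H$ whose neighborhood complex is $k$-connected has chromatic number at least $k+3$.
\end{thm}

Babson and Kozlov \cite{BK07} gained one more color by testing with odd cycles instead of $K_2$. The general expectation is that each unit of degree in the test graph should be worth one color. It comes from the behavior of complete graphs. By a theorem of \v{C}uki\'c and Kozlov \cite{CK}, the complex $\Hom(T,K_n)$ is $(n-d-2)$-connected if $T$ has maximum degree at most $d$. Csorba and Lutz \cite{CL} used this to see that their graph coloring manifolds are highly connected. Lov\'asz asked for a converse: no graph with fewer colors should behave as well as $K_n$.

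\begin{conj}[Lov\'asz; see {\cite[Conj.~6.2.7]{Kozlov}, \cite[Conj.~4.2]{DS}}]\label{conj:lovasz}
Let $H$ be a graph with at least one edge. If $\Hom(T,H)$ is $k$-connected or empty for all graphs $T$ of maximum degree at most $d$, then $\chi(H)\geq d+k+2$.
\end{conj}

Two general bounds are known. For $k=0$, Brightwell and Winkler \cite{BW} proved $\chi(H)\geq d/2+2$. For arbitrary $k$, Dochtermann and Schultz \cite{DS} obtained
\begin{equation}\label{eq:DS}
\chi(H)\geq k+3+\min\{k+1,\lfloor\log_3 d\rfloor\}.
\end{equation}
The case $k=0$ has been verified for $3$-colorable graphs \cite{BW} and for many random graphs \cite{FKM}. An unpublished proof by Lov\'asz for $4$-colorable graphs is reported in \cite{FKM}.

It has since turned out that the connectivity of $\Hom(T,K_n)$ is governed by a smaller parameter than the maximum degree. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$.

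\begin{thm}[Malen \cite{Malen}]\label{thm:malen}
If $T$ is $d$-degenerate, then $\Hom(T,K_n)$ is $(n-d-2)$-connected.
\end{thm}

Our main result is the exact converse of Theorem~\ref{thm:malen}. By an \emph{$(a,b)$-graph} we mean a bipartite graph with degrees at most $a$ in one class and at most $b$ in the other. Such a graph is $a$-degenerate.

\begin{thm}\label{thm:main}
Let $d\geq1$ and $k\geq0$, and let $H$ be a graph with at least one edge. If $\Hom(T,H)$ is $k$-connected for every $(d,d!)$-graph $T$, then $\N(H)$ is $(d+k-1)$-connected, and
\[
\chi(H)\geq d+k+2.
\]
\end{thm}

\begin{cor}\label{cor:degenerate}
Among the graphs $H$ with at least one edge for which $\Hom(T,H)$ is $k$-connected or empty for all $d$-degenerate $T$, the least chromatic number is exactly $d+k+2$.
\end{cor}

For each $d$, one explicit sequence of test graphs suffices. In these graphs, all vertices have degree $d$ except for an independent set that contains a fraction $1/((d-1)!+1)$ of the vertices. The same proof improves \eqref{eq:DS} to $\chi(H)\geq k+3+\lfloor\log_2d\rfloor$ (Corollary~\ref{cor:log}).

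For $k=0$, a second method gives a bound for every pair of degrees.

\begin{thm}\label{thm:harmonic}
Let $a,b\geq1$, and let $H$ be a graph with at least one edge. If $\Hom(T,H)$ is connected for every $(a,b)$-graph $T$, then
\[
\chi(H)>2+\frac{ab}{a+b}.
\]
In particular, for $d\geq2$ the $(d,d(d-1))$-graphs force $\chi(H)\geq d+2$.
\end{thm}

Thus Theorem~\ref{thm:harmonic} interpolates between the bound of Brightwell and Winkler, which is the case $a=b$, and the conjectured bound.

We do not decide Conjecture~\ref{conj:lovasz} as stated, that is, with the degree bound $d$ imposed on \emph{all} vertices of $T$. We do show that the route taken in \cite{BW} cannot lead to it. That route passes through the inequality $m(H)\leq 2w(H)-2$ between the \emph{mobility} and the \emph{warmth} of $H$, and the factor $2$ in it cannot be improved (Theorem~\ref{thm:warmth}).

Section~\ref{sec:basic} recalls the necessary facts on Hom complexes and introduces the test graphs. Theorem~\ref{thm:main} is proved in Section~\ref{sec:tori} and Theorem~\ref{thm:harmonic} in Section~\ref{sec:zero}. Warmth is the subject of Section~\ref{sec:warmth}.

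\section{Basic Definitions, Notations, and Examples}
\label{sec:basic}

Graphs are finite and simple, unless stated otherwise. Throughout, $H$ has at least one edge, so that every bipartite graph maps to $H$.

A \emph{multi-homomorphism} from $T$ to $H$ assigns to each vertex $v$ of $T$ a non-empty set $\eta(v)\subseteq V(H)$ such that, for each edge $uv$ of $T$, every element of $\eta(u)$ is adjacent to every element of $\eta(v)$. The multi-homomorphisms, ordered by inclusion, form the face poset of the polyhedral complex $\Hom(T,H)$. Its vertices are the graph homomorphisms. Two homomorphisms that differ at a single vertex of $T$ span an edge.

The simplices of $\N(H)$ are the non-empty sets of vertices of $H$ that have a common neighbor. For a simplicial complex $K$, we write $\F(K)$ for its poset of non-empty faces. We identify posets with the realizations of their order complexes. Thus $\F(K)$ is identified with $K$, and a product of posets with the product of the corresponding spaces. The \emph{carrier} of a point of $K$ is the smallest simplex containing it.

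If $T$ is bipartite, one of its classes can be eliminated without changing the homotopy type.

\begin{deff}
Let $T$ be bipartite with classes $A$ and $B$. The poset $Q(T,H)$ consists of all maps $\eta$ from $B$ to the non-empty subsets of $V(H)$ such that, for every $u\in A$, the set $\bigcup_{uv\in E(T)}\eta(v)$ has a common neighbor in $H$. It is ordered by inclusion.
\end{deff}

\begin{lem}[Csorba {\cite[Sect.~2.8]{Csorba}}; see also {\cite[Sect.~3.1]{Schultz08}}]\label{lem:csorba}
Restriction to $B$ is a homotopy equivalence $\Hom(T,H)\to Q(T,H)$.
\end{lem}

For $T=K_2$, this is the equivalence $\Hom(K_2,H)\simeq\N(H)$.

Our test graphs come from the torus $X^t={\mathbb R}^t/{\mathbb Z}^t$, where $t\geq0$. For $N\geq3$, divide $X^t$ into $N^t$ cubes of side length $1/N$. Divide each cube into $t!$ simplices by the Freudenthal triangulation \cite{Freudenthal}: a simplex is spanned by a monotone edge path from the smallest corner of the cube to the largest. The result is a simplicial complex $K_{t,N}$ that triangulates $X^t$.

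\begin{deff}
The \emph{toroidal test graphs} $\Sigma_{t,N}$ and $\Pi_{t,N}$ are bipartite graphs whose class $B$ is the vertex set of $K_{t,N}$. The class $A$ consists of the $t$-simplices in the case of $\Sigma_{t,N}$, and of the cubes in the case of $\Pi_{t,N}$. Each member of $A$ is adjacent to its vertices.
\end{deff}

There are $t!$ times as many $t$-simplices as vertices, and each has $t+1$ vertices. By translation invariance, each vertex lies in $(t+1)!$ of them. Hence $\Sigma_{t,N}$ is a $(t+1,(t+1)!)$-graph. The graph $\Pi_{t,N}$ is $2^t$-regular.

\medskip
\noindent
\emph{Example 1:}\, For $t=0$ both graphs are $K_2$, and for $t=1$ both are the even cycle $C_{2N}$.

\medskip
\noindent
\emph{Example 2:}\, The graph $\Sigma_{2,N}$ records the incidences between the triangles and the vertices of the six-regular triangulation of the $2$-torus. It is $3$-degenerate. The graph $\Pi_{2,N}$ is a quadrangulation of the $2$-torus.

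\section{Toroidal Test Graphs and Neighborhood Complexes}
\label{sec:tori}

Approximating spaces of maps into $\Hom(K_2,H)$ by Hom complexes is an idea of Schultz \cite{Schultz09}, who treated circles. Dochtermann and Schultz \cite{DS} extended it to spheres and twisted tori, using products with looped $1$-skeleta. In those products, every degree grows exponentially with the dimension. The incidence graphs $\Sigma_{t,N}$ keep the degrees in one class equal to $t+1$, and this is what produces the exact bound.

\begin{lem}\label{lem:extend}
Let $t,k\geq0$, and let $(T_N)$ be one of the two sequences $(\Sigma_{t,N})$ and $(\Pi_{t,N})$. Suppose that $\Hom(T_N,H)$ is $k$-connected for infinitely many $N$. Then, for $0\leq i\leq k$ and $0\leq j\leq t$, every continuous map
\[
\Phi\colon S^i\times X^j\to\N(H)
\]
extends to $D^{i+1}\times X^j$.
\end{lem}

\noindent
\textbf{Proof.}
Since $X^j$ is a retract of $X^t$, we may assume that $j=t$. We approximate $\Phi$ by a family of multi-homomorphisms, contract the family, and convert the contraction back into a map.

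\emph{Approximation.} Let $M=|V(H)|$. By uniform continuity, there is $\delta>0$ such that each barycentric coordinate of $\Phi$ varies by less than $1/M$ on every set of diameter less than $\delta$. Choose $N$ and a triangulation $L$ of $S^i$ with the following two properties:
\begin{itemize}
\item $\Hom(T_N,H)$ is $k$-connected;
\item the product $\tau\times F$ has diameter less than $\delta$ for every simplex $\tau$ of $L$ and every simplex or cube $F$ in the class $A$ of $T_N$.
\end{itemize}
Write $K=K_{t,N}$ and $Q=Q(T_N,H)$.

For vertices $w$ of $L$ and $v$ of $K$, choose a vertex $g(w,v)$ of $\N(H)$ whose barycentric coordinate at $\Phi(w,v)$ is at least $1/M$. If $\tau$ is a simplex of $L$ and $F$ is a simplex or cube of the torus, let $g(\tau,F)$ be the set of all $g(w,v)$ with $w$ a vertex of $\tau$ and $v$ a vertex of $F$. By the choice of $\delta$, for $F\in A$ and $z\in\tau\times F$, all elements of $g(\tau,F)$ have positive coordinates at $\Phi(z)$. Therefore
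\begin{equation}\label{eq:carrier}
g(\tau,F)\ \text{ is contained in the carrier of }\ \Phi(z)\quad\text{for all } z\in\tau\times F.
\end{equation}
In particular, $g(\tau,F)$ has a common neighbor in $H$. Consequently,
\[
\gamma\colon\F(L)\to Q,\qquad \gamma(\tau)(v)=g(\tau,\{v\}),
\]
is a well-defined order-preserving map.

\emph{Evaluation.} Every simplex $\sigma$ of $K$ lies in some $F\in A$. By the definition of $Q$, the formula
\[
e(\eta,\sigma)=\bigcup_{v\in\sigma}\eta(v)
\]
thus defines an order-preserving map $e\colon Q\times\F(K)\to\F(\N(H))$. The composite $\Psi=e\circ(\gamma\times{\rm id})$ sends $(\tau,\sigma)$ to $g(\tau,\sigma)$. As a continuous map, it takes the closed cell $\tau\times\sigma$ into the closed simplex $g(\tau,\sigma)$. By \eqref{eq:carrier}, the point $\Psi(z)$ lies in the closed carrier of $\Phi(z)$ for every $z$. Hence $\Phi$ and $\Psi$ are homotopic along straight lines.

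\emph{Contraction.} By Lemma~\ref{lem:csorba}, the space $Q$ is $k$-connected. So $\gamma\colon S^i\to Q$ extends to a continuous map $\overline{\gamma}\colon D^{i+1}\to Q$, and $e\circ(\overline{\gamma}\times{\rm id})$ extends $\Psi$. By the homotopy extension property, $\Phi$ extends as well.\hfill$\Box$

\begin{prop}\label{prop:connectivity}
Under the assumptions of Lemma~\ref{lem:extend}, the complex $\N(H)$ is $(k+t)$-connected.
\end{prop}

\noindent
\textbf{Proof.}
The complex is non-empty because $H$ has an edge. The case $j=0$ of Lemma~\ref{lem:extend} says that it is $k$-connected. Let $k<m\leq k+t$, and assume by induction that $\N(H)$ is $(m-1)$-connected. Put $j=m-k$, so that $1\leq j\leq t$. We show that every map $\varphi\colon S^m\to\N(H)$ is null-homotopic.

First let $k=0$. For $i=0$, Lemma~\ref{lem:extend} says that any two maps $X^m\to\N(H)$ are homotopic. If $m=1$, then $X^1=S^1$ and we are done. If $m\geq2$, choose a map $p\colon X^m\to S^m$ of degree one. Then $\varphi\circ p$ is homotopic to a constant map, so $\varphi_*[S^m]=0$ in $H_m(\N(H);{\mathbb Z})$.

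Now let $k\geq1$, so that $m\geq2$. The product $S^k\times X^j$ is a closed, connected, orientable $m$-manifold, and thus has a map $p$ of degree one onto $S^m$. By Lemma~\ref{lem:extend}, the map $\varphi\circ p$ extends to $D^{k+1}\times X^j$. The fundamental class of the boundary of this manifold is null-homologous in it. Again $\varphi_*[S^m]=0$.

In both cases with $m\geq2$, the Hurewicz theorem shows that $\varphi$ is null-homotopic.\hfill$\Box$

\medskip
\noindent
\textbf{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:degenerate}.}
The graphs $\Sigma_{d-1,N}$ are $(d,d!)$-graphs. By Proposition~\ref{prop:connectivity}, the complex $\N(H)$ is $(d+k-1)$-connected, and Theorem~\ref{thm:lovasz} gives $\chi(H)\geq d+k+2$.

These test graphs are $d$-degenerate and map to $H$, so the lower bound in Corollary~\ref{cor:degenerate} follows. It is attained by $K_{d+k+2}$, by Theorem~\ref{thm:malen}.\hfill$\Box$

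\begin{cor}\label{cor:log}
Under the hypothesis of Conjecture~\ref{conj:lovasz}, with $d\geq1$ and $k\geq0$,
\[
\chi(H)\geq k+3+\lfloor\log_2d\rfloor.
\]
\end{cor}

\noindent
\textbf{Proof.}
Apply Proposition~\ref{prop:connectivity} to the graphs $\Pi_{t,N}$ with $t=\lfloor\log_2d\rfloor$, and use Theorem~\ref{thm:lovasz}.\hfill$\Box$

\medskip
\noindent
\emph{Remark 1:}\, The connectivity in Theorem~\ref{thm:main} is also sharp, since $\N(K_{d+k+2})$ is a sphere of dimension $d+k$.

\medskip
\noindent
\emph{Remark 2:}\, The proof accounts for the shape of the conjectured bound. A vertex of degree $d$ fills a simplex of dimension $d-1$ in $\N(H)$. The connectivity of the Hom complex supplies $k$ further dimensions, and Theorem~\ref{thm:lovasz} adds $3$.

\section{Test Graphs for Connectivity Zero}
\label{sec:zero}

To show that a Hom complex is disconnected, it is enough to find a homomorphism that cannot be moved far. Our use of vectors for this purpose, and of a stationary distribution to obtain a finite test graph, is modeled on the arguments of Brightwell and Winkler \cite{BW}. We exploit two further freedoms. One neighbor of each vertex can be prescribed, and the two classes of the test graph can have different sizes.

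\subsection{Extremal Spherical Representations}

Suppose that $\chi(H)=r+2$ with $r\geq1$. Let $\tau$ be the largest number for which there is a map $\alpha\colon V(H)\to S^r\subset{\mathbb R}^{r+1}$ with
\begin{equation}\label{eq:edge}
\langle\alpha(x),\alpha(y)\rangle\leq-\tau\qquad\text{for all edges } xy \text{ of } H.
\end{equation}
The maximum exists by compactness. Sending the color classes to the vertices of a regular simplex shows that $\tau\geq1/(r+1)>0$.

An edge is \emph{tight} if equality holds in \eqref{eq:edge}. Every map satisfying \eqref{eq:edge} has a tight edge, by the maximality of $\tau$. We fix such a map $\alpha$ with as few tight edges as possible.

\begin{deff}
A set $Z$ of neighbors of $x$ \emph{pins} $x$ if $\alpha(x)$ is the only unit vector $p$ with $\langle p,\alpha(z)\rangle\leq-\tau$ for all $z\in Z$.
\end{deff}

\begin{lem}\label{lem:pin}
For every tight edge $xy$ there are tight edges $xz_1,\dots,xz_r$, not necessarily distinct, such that $\{y,z_1,\dots,z_r\}$ pins $x$.
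\end{lem}

\noindent
\textbf{Proof.}
For a tight edge $xz$, put $t_z=\alpha(z)+\tau\alpha(x)$. These vectors lie in the $r$-dimensional space $\alpha(x)^\perp$.

Their convex hull contains $0$. Otherwise there would be $u\in\alpha(x)^\perp$ with $\langle u,\alpha(z)\rangle=\langle u,t_z\rangle<0$ for all tight edges $xz$. Moving $\alpha(x)$ slightly along the sphere in direction $u$ would then make \eqref{eq:edge} strict on all edges at $x$. This contradicts the choice of $\alpha$.

Let $C$ be a minimal set of tight neighbors of $x$ such that $0\in{\rm conv}\{t_z: z\in C\}$. By Carath\'eodory's theorem, $|C|\leq r+1$. If $|C|\leq r$, let $z_1,\dots,z_r$ list $C$, with repetitions if necessary. If $|C|=r+1$, then by minimality the vectors $t_z$, $z\in C$, span an $r$-simplex with $0$ in its interior. So $-t_y$ is a non-negative combination of them. By Carath\'eodory's theorem for cones, $r$ of them suffice, and we call the corresponding vertices $z_1,\dots,z_r$.

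In either case, with $Z=\{y,z_1,\dots,z_r\}$, there are $\lambda_z\geq0$ with $\sum_{z\in Z}\lambda_z=1$ and $\sum_{z\in Z}\lambda_zt_z=0$. This means that
\[
\sum_{z\in Z}\lambda_z\alpha(z)=-\tau\alpha(x).
\]
If $p$ is a unit vector with $\langle p,\alpha(z)\rangle\leq-\tau$ for all $z\in Z$, we obtain $-\tau\langle p,\alpha(x)\rangle\leq-\tau$. Since $\tau>0$, this forces $p=\alpha(x)$.\hfill$\Box$

\begin{lem}\label{lem:rigid}
Let $T$ be a non-empty bipartite graph, and let $f\colon T\to H$ be a homomorphism such that, for every vertex $v$, the images of the neighbors of $v$ pin $f(v)$. Then $\Hom(T,H)$ is disconnected.
\end{lem}

\noindent
\textbf{Proof.}
Call a multi-homomorphism $\eta$ \emph{rigid} if, for every $v$, the map $\alpha$ has the constant value $\alpha(f(v))$ on $\eta(v)$. The homomorphism $f$ is rigid, and so is every face of a rigid cell.

Suppose that $\eta$ is rigid and a face of $\eta'$. Let $x'\in\eta'(v)$, and let $u$ be a neighbor of $v$. Then $x'$ is adjacent to the elements of $\eta(u)$, so
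\[
\langle\alpha(x'),\alpha(f(u))\rangle\leq-\tau.
\]
As this holds for all neighbors $u$, we get $\alpha(x')=\alpha(f(v))$. Thus $\eta'$ is rigid. It follows that the whole component of $f$ consists of rigid cells.

Now take an edge $xy$ of $H$. There are two homomorphisms that map one class of $T$ to $x$ and the other to $y$. Since $\alpha(x)\neq\alpha(y)$, they cannot both be rigid.\hfill$\Box$

\subsection{Construction of the Test Graph}

\noindent
\textbf{Proof of Theorem~\ref{thm:harmonic}.}
The graph $K_2$ is an $(a,b)$-graph, so $\N(H)$ is connected and $\chi(H)\geq3$. Put $r=\chi(H)-2$, and suppose for a contradiction that $r\leq ab/(a+b)$. Then $a-r$ and $b-r$ are positive integers, and
\[
(a-r)(b-r)=ab-r(a+b)+r^2\geq r^2.
\]
Hence $\max\{1/r,\ r/(a-r)\}\leq\min\{r,\ (b-r)/r\}$. Choose positive integers $P$ and $P'$ whose ratio $P/P'$ lies between these two rational numbers. Then
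\begin{equation}\label{eq:ratio}
1\leq\frac{rP}{P'}\leq b-r\qquad\text{and}\qquad 1\leq\frac{rP'}{P}\leq a-r.
\end{equation}

Let $\Omega$ be the set of ordered pairs $(x,y)$ that form a tight edge. For each $\omega=(x,y)\in\Omega$, fix $z_1,\dots,z_r$ as in Lemma~\ref{lem:pin}. Call $(z_1,x),\dots,(z_r,x)$ the \emph{successors} of $\omega$, and let $\mu(\omega,\omega')$ be the number of times that $\omega'$ occurs in this list. The matrix $\mu/r$ is stochastic with rational entries, so it has a rational stationary distribution. Clearing denominators, we obtain non-negative integers $\nu(\omega)$, not all zero, with
\begin{equation}\label{eq:stationary}
\sum_{\omega\in\Omega}\nu(\omega)\,\mu(\omega,\omega')=r\,\nu(\omega')\qquad\text{for all }\omega'\in\Omega.
\end{equation}

For each $\omega$, put $P\nu(\omega)$ vertices of type $\omega$ into a class $A$, and $P'\nu(\omega)$ vertices of type $\omega$ into a class $B$. Every vertex sends $r$ arcs to the opposite class, one for each successor of its type, and each arc is to end at a vertex whose type is that successor.

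By \eqref{eq:stationary}, the $P'\nu(\omega')$ vertices of type $\omega'$ in $B$ must receive $rP\nu(\omega')$ arcs in total. Distribute these as evenly as possible. By \eqref{eq:ratio}, each vertex of $B$ then receives at least one and at most $b-r$ arcs. In the same way, each vertex of $A$ receives at least one and at most $a-r$ arcs. The underlying simple graph $T$ is therefore an $(a,b)$-graph.

Map each vertex of type $(x,y)$ to $x$. This is a homomorphism $f\colon T\to H$. The arcs leaving a vertex $v$ of type $(x,y)$ end at vertices with images $z_1,\dots,z_r$. At least one arc enters $v$, and by the definition of successors its tail has image $y$. So the images of the neighbors of $v$ pin $f(v)$. By Lemma~\ref{lem:rigid}, the complex $\Hom(T,H)$ is disconnected, a contradiction.

For $a=d$ and $b=d(d-1)$ we have $ab/(a+b)=d-1$, which gives the last assertion.\hfill$\Box$

\medskip
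\noindent
\emph{Remark 3:}\, The loss for $a=b$ is caused only by the finiteness of $T$. Start with two adjacent vertices of types $(x,y)$ and $(y,x)$, and recursively give each vertex $r$ children, one for each successor of its type. This produces the infinite tree of degree $r+1=\chi(H)-1$. The proof of Lemma~\ref{lem:rigid} shows that its poset of multi-homomorphisms to $H$ is disconnected. So, for finite $H$, the case $k=0$ of Conjecture~\ref{conj:lovasz} is true if infinite test graphs are admitted.

\section{Graphs of Small Warmth and Large Mobility}
\label{sec:warmth}

The \emph{mobility} $m(H)$ is the largest $m$ such that $\Hom(T,H)$ is connected or empty for all $T$ of maximum degree at most $m-2$. In these terms, the case $k=0$ of Conjecture~\ref{conj:lovasz} reads $m(H)\leq\chi(H)$.

For $Y\subseteq V(H)$, let $\Gamma(Y)$ be the set of vertices with a neighbor in $Y$. A non-empty family of non-empty proper subsets of $V(H)$ is \emph{$j$-stable} if each member has the form $\Gamma(Y_1)\cap\dots\cap\Gamma(Y_j)$ with members $Y_1,\dots,Y_j$. Brightwell and Winkler \cite{BW} showed that the \emph{warmth} $w(H)$ is at most $j+1$ precisely if a $j$-stable family exists; see also \cite[Sect.~2]{FKM}. Their bound on the chromatic number combines the inequalities
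\[
m(H)\leq2w(H)-2\qquad\text{and}\qquad w(H)\leq\chi(H).
\]
The second is an equality for complete graphs. One might hope to reach the conjecture by improving the first. This is impossible.

\begin{thm}\label{thm:warmth}
For every $s\geq2$ there is a graph $U_s$ with $m(U_s)\geq2s$ and $w(U_s)\leq s+3$. In particular, $m(U_s)\geq2w(U_s)-6$.
\end{thm}

The examples are, up to the size of the lists, undirected versions of the universal graphs for directed local colorings of K\"orner, Pilotto, and Simonyi \cite{KPS}. Let $n=(s+1)(s+2)$. The vertices of $U_s$ are the pairs $(c,S)$ of a \emph{color} $c\in\{1,\dots,n\}$ and a \emph{list} $S\subseteq\{1,\dots,n\}\setminus\{c\}$ with $|S|\leq s$. Two vertices $(c,S)$ and $(c',S')$ are adjacent if $c'\in S$ or $c\in S'$. Adjacent vertices have different colors.

\medskip
\noindent
\textbf{Proof of Theorem~\ref{thm:warmth}.}
\emph{Warmth.} We claim that the singletons $\{(c,S)\}$ with $|S|=s$ form an $(s+2)$-stable family. Given $(c,S)$, choose distinct colors $p,q\notin S\cup\{c\}$, and put $I=S\cup\{p,q\}$. Choose $s$-sets $S_i$, $i\in I$, that are disjoint from $I$ and pairwise disjoint, except that $S_p\cap S_q=\{c\}$. There are enough colors for this.

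The vertex $(c,S)$ is adjacent to all $s+2$ vertices $(i,S_i)$. Let $(c',S')$ be any common neighbor of these. Each $i\in I$ with $c'\notin S_i$ belongs to $S'$. Since $|S'|\leq s$, the color $c'$ lies in at least two of the sets $S_i$. Hence $c'=c$, and then $S'=S$. This proves the claim, and so $w(U_s)\leq s+3$.

\emph{Mobility.} Let $T$ have maximum degree at most $2s-2$. Using Euler tours, fix an orientation $O$ of $T$ with all out-degrees at most $s-1$.

Consider a proper $n$-coloring $c$ of $T$ and an orientation $R$ in which the out-neighbors of each vertex carry at most $s$ colors. Let $f_{c,R}\colon T\to U_s$ give each vertex $v$ the color $c(v)$ and, as its list, the set of colors of its out-neighbors. This is a homomorphism. Every homomorphism $T\to U_s$ is connected to some $f_{c,R}$: direct each edge away from an end whose list contains the color of the other end, and then shrink the lists one at a time.

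We next connect $f_{c,R}$ to $f_{c,O}$. Suppose that the set $E'$ of arcs of $O$ that are reversed in $R$ is non-empty, and let $W$ be the set of their tails in $O$. Then
\[
\sum_{v\in W}\bigl(\deg^+_R(v)-\deg^+_O(v)\bigr)
=\bigl|\{(u,v)\in E' : v\in W\}\bigr|-|E'|\leq0.
\]
So there is an arc $(u,v)\in E'$ with $\deg^+_R(u)\leq\deg^+_O(u)\leq s-1$. Add $c(v)$ to the list of $u$. Then remove $c(u)$ from the list of $v$, unless another out-neighbor of $v$ has this color. We arrive at $f_{c,R'}$, where $R'$ has one reversed arc fewer than $R$. By induction we reach $f_{c,O}$.

Finally, $\Hom(T,K_n)$ is connected by Theorem~\ref{thm:malen}, because $n\geq2s$. It therefore suffices to connect $f_{c,O}$ to $f_{c',O}$ when the proper colorings $c$ and $c'$ differ at a single vertex $u$. All lists of $f_{c,O}$ have at most $s-1$ elements. We can thus add $c'(u)$ to the lists of the in-neighbors of $u$, one after another. Then we change the color of $u$, and delete $c(u)$ from those lists in which it is no longer needed. All intermediate maps are homomorphisms. Hence $\Hom(T,U_s)$ is connected, and $m(U_s)\geq2s$.\hfill$\Box$

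\medskip
\noindent
\emph{Remark 4:}\, A regular tournament on $2s+1$ colors yields a copy of $K_{2s+1}$ in $U_s$. The chromatic number of $U_s$ is thus large for a reason that its warmth does not detect.

\medskip
Let $b(d,k)$ be the least $b$ such that the $k$-connectivity of $\Hom(T,H)$ for all $(d,b)$-graphs $T$ implies $\chi(H)\geq d+k+2$. We have shown that this number is finite, with $b(d,k)\leq d!$ for all $k$, and $b(d,0)\leq d(d-1)$ for $d\geq2$.

\begin{prob}
Determine $b(d,k)$. Is $b(d,0)\leq d$?
\end{prob}

A positive answer would settle the case $k=0$ of Conjecture~\ref{conj:lovasz}.

\begin{thebibliography}{99}

\bibitem{BK06} E.~Babson and D.~N.~Kozlov, \emph{Complexes of graph homomorphisms}, Israel J. Math. \textbf{152} (2006), 285--312.

\bibitem{BK07} E.~Babson and D.~N.~Kozlov, \emph{Proof of the Lov\'asz conjecture}, Ann. of Math. \textbf{165} (2007), 965--1007.

\bibitem{BW} G.~R.~Brightwell and P.~Winkler, \emph{Graph homomorphisms and long range action}, Graphs, Morphisms and Statistical Physics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. \textbf{63}, Amer. Math. Soc., 2004, 29--47.

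\bibitem{Csorba} P.~Csorba, \emph{Non-tidy Spaces and Graph Colorings}, Ph.D. thesis, ETH Z\"urich, 2005.

\bibitem{CL} P.~Csorba and F.~H.~Lutz, \emph{Graph coloring manifolds}, Contemp. Math. \textbf{423} (2006), 51--69.

\bibitem{CK} S.~Lj.~\v{C}uki\'c and D.~N.~Kozlov, \emph{Higher connectivity of graph coloring complexes}, Int. Math. Res. Not. \textbf{2005}, no.~25, 1543--1562.

\bibitem{DS} A.~Dochtermann and C.~Schultz, \emph{Topology of Hom complexes and test graphs for bounding chromatic number}, Israel J. Math. \textbf{187} (2012), 371--417; arXiv:0907.5079.

\bibitem{FKM} S.~Fadnavis, M.~Kahle, and F.~Martinez-Figueroa, \emph{Warmth and mobility of random graphs}, arXiv:1009.0792.

\bibitem{Freudenthal} H.~Freudenthal, \emph{Simplizialzerlegungen von beschr\"ankter Flachheit}, Ann. of Math. \textbf{43} (1942), 580--582.

\bibitem{KPS} J.~K\"orner, C.~Pilotto, and G.~Simonyi, \emph{Local chromatic number and Sperner capacity}, J. Combin. Theory Ser. B \textbf{95} (2005), 101--117.

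\bibitem{Kozlov} D.~N.~Kozlov, \emph{Chromatic numbers, morphism complexes, and Stiefel--Whitney characteristic classes}, Geometric Combinatorics, IAS/Park City Math. Ser., Amer. Math. Soc., 2007; arXiv:math/0505563.

\bibitem{Lovasz} L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A \textbf{25} (1978), 319--324.

\bibitem{Malen} G.~Malen, \emph{Homomorphism complexes and $k$-cores}, Discrete Math. \textbf{341} (2018), 2567--2574.

\bibitem{Schultz08} C.~Schultz, \emph{Small models of graph colouring manifolds and the Stiefel manifolds $\Hom(C_5,K_n)$}, J. Combin. Theory Ser. A \textbf{115} (2008), 84--104; arXiv:math/0510535.

\bibitem{Schultz09} C.~Schultz, \emph{Graph colorings, spaces of edges and spaces of circuits}, Adv. Math. \textbf{221} (2009), 1733--1756.

\end{thebibliography}

\end{document}
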